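\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb,bbm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Sharp regularity of occupation measures of Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space-time regularity of the weighted occupation measure of a Volterra It\^{o} process with possibly degenerate noise, under the local non-determinism condition introduced by Friesen. In the Besov scale we obtain an explicit range of exponents for every integrability index, and we show by examples with fractional kernels that this range is optimal up to its boundary. In the Fourier-Lebesgue scale we improve the known bounds, and prove optimality outside one region of parameters. As an application, fractional stochastic Volterra equations with measurable drift and H\"older continuous diffusion coefficient have jointly H\"older continuous local times wherever the noise is non-degenerate, under the same condition $Hd<1$ as for the fractional Brownian motion.
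\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{General overview}

Stochastic Volterra equations are a standard source of models with rough sample paths, a prominent case being the Volterra Cox-Ingersoll-Ross process \cite{ALP}. It\^{o}'s formula and Markovian tools are usually unavailable for them, and the diffusion coefficient is often only H\"older continuous and vanishes somewhere. Their solutions belong to the class of $\R^d$-valued Volterra It\^{o} processes
\begin{align}\label{eq:X}
 X_t=g(t)+\int_0^tK_b(t,s)b_s\dd s+\int_0^tK_\sigma(t,s)\sigma_s\dd B_s .
\end{align}
We ask how smooth the occupation measure of $X$ is. The answer decides whether $X$ has a local time, and it governs regularisation by noise \cite{CG,HP}.

The fractional Brownian motion with Hurst index $H<1/d$ has a jointly continuous local time, with spatial regularity of any order below $\frac{1-Hd}{2H}$, see \cite{GH,Xiao,HP}. Non-Gaussian extensions such as \cite{LO,SSV,HTV} rest on bounds for joint densities or characteristic functions. For differential equations, these works assume smooth elliptic coefficients. When the noise is additive, the stochastic sewing lemma \cite{Le} can handle adapted perturbations \cite{GM,BLM}. In particular, by \cite[Theorem 2.16]{BLM}, a fractional Brownian motion plus an adapted process of finite variation has a jointly continuous local time if $H(d+1)<1$.

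The general process \eqref{eq:X} was studied by Friesen \cite{F}, whose work is the closest to ours. There the noise on $[s,t]$ has size at least $\rho_s(t-s)^H$ for some process $\rho$ with values in $[0,1]$, and freezing the coefficients on $[s,t]$ causes an error of order $(t-s)^\zeta$ in $L^p(\Omega)$, where $\zeta>H$. The object of interest is the weighted occupation measure
\[
 \ell^\delta_t(A)=\int_0^t\rho_r^\delta\,\1_A(X_r)\dd r,\qquad \delta\ge0 .
\]
Suppose that $\rho$ is $\chi$-H\"older continuous in $L^p(\Omega)$, and that $\sup_t\E[\rho_t^{p(\delta-\eta/H)}]<\infty$ for some $\eta\in(0,1/2)$ with $\delta\le\eta/H$. Then \cite[Theorem 3.3]{F} states that
\begin{align}\label{eq:old}
 \ell^\delta\in L^{p/q}\big(\Omega;C^\gamma([0,T];\F L_q^\kappa)\big)\quad\text{for}\quad q\ge1,\quad 0<\gamma<1-\eta-\tfrac qp,\quad \kappa<\kappa_*(\eta)-\tfrac dq,
\end{align}
where $\F L_q^\kappa$ is the Fourier-Lebesgue space and
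\[
 \kappa_*(\eta)=\frac1{\zeta+\eta}\min\Big\{(1\wedge\delta)\chi\Big(1+\frac\eta H\Big),\ \eta\Big(\frac\zeta H-1\Big)\Big\}.
\]
This yields a continuous density when $\kappa_*(\eta)>d$. For fractional equations with a non-constant H\"older continuous diffusion coefficient, however, the resulting index is smaller than $1$.

\subsection{Sharp regularity of occupation measures}

Under the same assumptions, Theorem \ref{thm:main} gives the regularity of $\ell^\delta$ in Besov and Fourier-Lebesgue spaces in terms of the index
\[
 \lambda=\frac{\min\{\zeta-H,\chi\}}{H}.
\]
It contains \eqref{eq:old} as a special case (Corollary \ref{cor:old}). To illustrate it, let $\rho\equiv1$, so that $\lambda=\zeta/H-1$, and let $Hd<1$. Then $X$ always has a local time, and this local time is jointly continuous if $p\lambda>d$. If $p$ may be taken arbitrarily large, the local time belongs to $C^\gamma([0,T];\mathcal C^\kappa)$ whenever
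\begin{align}\label{eq:simple}
 0<\kappa<\min\Big\{\lambda,\frac{1-Hd}{2H}\Big\},\qquad 0<\gamma<1-H(d+\kappa).
\end{align}
In this situation \eqref{eq:old}, even in the improved form of \cite[Remark 3.4]{F}, requires $\kappa<\frac{\lambda}{1+2\zeta}-d$. For degenerate noise, Theorem \ref{thm:main} also identifies the power $\delta$ that is needed.

Theorem \ref{thm:sharp} shows, for $H\in(0,1)$, that none of our conditions can be relaxed in the Besov scale. The same holds in $\F L_q^\kappa$, with one exception: if $q>2$, $Hd>1$ and $H\lambda<\frac12-\frac1q$, a gap remains between our positive and negative results. We also leave open the cases of equality in the conditions.

As in \cite{F}, we use the one-step Euler approximation, which goes back to \cite{FP} and was developed in \cite{DF,Rom}. The martingale decomposition that we apply to it is the mechanism behind the stochastic sewing lemma \cite{Le}. It was observed in \cite{BLM} that sharp bounds for local times need a finer treatment of the quadratic variation than the usual sewing lemma provides. Our main new step is a pathwise inequality, \eqref{eq:pointwise} below. It bounds a Littlewood-Paley block of the occupation measure, at each point of $\R^d$, by a sublinear function of the mollified occupation measure at the same point. This inequality can be solved for the occupation measure, which avoids the loss of $d$ derivatives incurred by working one Fourier mode at a time.

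\subsection{Structure of the work}

Section 2 fixes the function spaces and proves a martingale inequality. Section 3 contains the main theorem, its consequences for local times, and the proof of optimality. In Section 4 we apply the results to stochastic Volterra equations.

\section{Preliminaries}

\subsection{Function spaces}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $q'$ for the conjugate exponent, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix a smooth, radially non-increasing function $\varphi_0$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For $j\geq1$ let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$, and define $\Delta_jf$ by $\widehat{\Delta_jf}=\varphi_j\widehat f$. For $j\ge1$ and $N=2^j$ we have $\Delta_jf=\phi_N*f$, where $\phi_N=N^d\phi(N\cdot)$ and $\phi$ is a Schwartz function with $\phi(0)>0$. The Besov and Fourier-Lebesgue spaces are given by the norms
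\[
 \|f\|_{B_q^\kappa}=\sup_{j\ge0}2^{j\kappa}\|\Delta_jf\|_q,\qquad \|f\|_{\F L_q^\kappa}=\|\langle\cdot\rangle^\kappa\widehat f\|_q ,
\]
and $\mathcal C^\kappa=B^\kappa_\infty$ is the H\"older-Zygmund space, see \cite{Tr}. To treat both scales at once, we let $E^\kappa$ denote one of these spaces and attach to it a scaling exponent $\theta$:
\begin{align}\label{eq:E}
 E^\kappa=B_q^\kappa,\quad q\in[1,\infty],\quad\theta=\kappa+\frac d{q'},\qquad\text{or}\qquad E^\kappa=\F L_q^\kappa,\quad q\in[1,\infty),\quad\theta=\kappa+\frac dq .
\end{align}
Every finite measure lies in $E^\kappa$ if $\theta<0$, so we only consider $\theta>0$.

Fix a real Schwartz function $\Theta\neq0$ whose Fourier transform is supported in $\{|\xi|\le1/4\}$. Set $\psi=\langle\cdot\rangle^{-d-1}*\Theta^2$ and $\psi_N=N^d\psi(N\cdot)$. Then $\psi\asymp\langle\cdot\rangle^{-d-1}$, and $\widehat\psi$ is supported in the unit ball. Hence every finite measure $\mathfrak m$ satisfies
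\begin{align}\label{eq:psi}
 \|\psi_{2^j}*\mathfrak m\|_q\lesssim\sum_{i\le j}\|\Delta_i\mathfrak m\|_q .
\end{align}

\begin{Lemma}\label{lem:conc}
Let $\mathfrak m$ be a positive measure of mass $a$ with $\int|x|\,\mathfrak m(\mathrm dx)\le ar$. If $r>0$ is small enough, then $\|\mathfrak m\|_{E^\kappa}\gtrsim ar^{-\theta}$.
\end{Lemma}
\begin{proof}
For $\F L_q^\kappa$, integrate the bound $|\widehat{\mathfrak m}(\xi)|\ge a(1-r|\xi|)$ over $1/4\le r|\xi|\le1/2$. For $B_q^\kappa$, note that $\Delta_j\mathfrak m(0)\ge aN^d(\phi(0)-CNr)$ for $N=2^j$. Take $N\asymp1/r$ with $CNr\le\phi(0)/2$, and use Bernstein's inequality $\|\Delta_j\mathfrak m\|_\infty\lesssim N^{d/q}\|\Delta_j\mathfrak m\|_q$.
\end{proof}

\subsection{Martingale techniques}

We need a self-normalised inequality in the spirit of \cite{PKL}. The factor $\E[V]$ on its right-hand side will allow us to integrate over $\R^d$.

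\begin{Lemma}\label{lem:self}
Let $(M_i)_{i\le n}$ be a complex martingale with $M_0=0$ and increments bounded by a constant $A>0$. Let $V_i=\sum_{l\le i}|M_l-M_{l-1}|^2$ and $V=V_n$. Then for each $m\ge2$
\[
 \E\big[|M_n|^m(V+A^2)^{-m/2}\big]\le C_mA^{-2}\,\E[V].
\]
\end{Lemma}
\begin{proof}
For $l\geq0$ let $\tau_l=n\wedge\inf\{i:V_i\ge2^{l+1}A^2\}$. Then $V_{\tau_l}\le2^{l+2}A^2$, and Burkholder's inequality gives $\E[|M_{\tau_l}|^m]\lesssim(2^lA^2)^{m/2-1}\E[V]$. On the event $\{2^lA^2\le V+A^2<2^{l+1}A^2\}$ we have $\tau_l=n$. This event therefore contributes at most $C_m2^{-l}A^{-2}\E[V]$, and we sum over $l$.
\end{proof}

\section{Volterra It\^{o} processes}

\subsection{Regularity of weighted occupation measures}

After rescaling time we may take $T=1$. In \eqref{eq:X}, $B$ is a multidimensional Brownian motion for a filtration $(\F_t)$ satisfying the usual conditions, $g$ is $\F_0\otimes\mathcal B([0,1])$-measurable, and $b,\sigma$ are progressively measurable. The kernels are deterministic matrices of compatible sizes, and the integrals are assumed to exist. We work with progressively measurable versions of all processes. The following conditions, required for all $0\le s\le t\le1$, are those of \cite[Theorem 3.3]{F}.

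\begin{enumerate}
\item[(A1)] There are $\gamma_b,\gamma_\sigma\ge0$ with
\[
 \int_s^t|K_b(t,r)|\dd r\lesssim(t-s)^{\gamma_b},\qquad\int_s^t|K_\sigma(t,r)|^2\dd r\lesssim(t-s)^{2\gamma_\sigma}.
\]
\item[(A2)] There are $p\in[2,\infty)$ and $\alpha_b,\alpha_\sigma\ge0$ with
\[
 \|b_t-\E[b_t|\F_s]\|_{L^p(\Omega)}\lesssim(t-s)^{\alpha_b},\qquad\|\sigma_t-\sigma_s\|_{L^p(\Omega)}\lesssim(t-s)^{\alpha_\sigma}.
\]
\item[(A3)] There are $H,c>0$ and a progressively measurable $[0,1]$-valued process $\rho$ such that for $|\xi|=1$
\[
 \int_s^t|\sigma_s^\top K_\sigma(t,r)^\top\xi|^2\dd r\ge c\,\rho_s^2(t-s)^{2H}\quad\text{a.s.}
\]
\item[(A4)] There are $\chi\in(0,1]$ and $\mu\ge0$ with $\|\rho_t-\rho_s\|_{L^p(\Omega)}\lesssim(t-s)^\chi$ and $\sup_t\E[\rho_t^{-\mu}]<\infty$.
\end{enumerate}
The choice $\mu=0$ is always possible. If $\rho\equiv1$, we set $\chi=\infty$. Define
\[
 \zeta=\min\{\alpha_b+\gamma_b,\alpha_\sigma+\gamma_\sigma\},\qquad\nu=\min\{\zeta-H,\chi\},\qquad\lambda=\frac\nu H,\qquad D=1+\frac1\lambda+\frac\mu{p\lambda}.
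\]
For $E^\kappa=B_q^\kappa$ let
\[
 \kappa_G=\begin{cases}\frac{1-Hd}{2H},&q\ge2\text{ and }Hd<1,\\[2pt] \frac{1-Hd}{Hq'},&\text{otherwise,}\end{cases}
 \qquad\kappa_0=\min\Big\{\kappa_G,\ \lambda-d\Big(\frac1p-\frac1q\Big)_+\Big\}.
\]
For $E^\kappa=\F L_q^\kappa$ let
\[
 \kappa_G=\frac1{2H}-\frac dq,\qquad
 \kappa_0=\begin{cases}\min\big\{\kappa_G,\ \lambda-d(\frac1q-\frac12)\big\},&q\le2,\\[2pt] \min\big\{\kappa_G,\ \lambda-\frac1q(d-\frac1H)_+\big\},&q>2.\end{cases}
\]
We can now state the main result.

\begin{Theorem}\label{thm:main}
Suppose that (A1) -- (A4) hold with $\zeta>H$. Let $\delta\ge0$, $\gamma\in(0,1)$, and let $E^\kappa$ be as in \eqref{eq:E} with $\theta>0$. Assume that
\begin{align}
 \kappa&<\kappa_0,\tag{R1}\\
 \gamma+\theta\max\{H,1/(p\lambda)\}&<1,\tag{R2}\\
 \theta D&<\delta+\mu(1-\gamma),\tag{R3}
\end{align}
where (R3) may be dropped if $\rho\equiv1$ or $\mu(\nu-1/p)>1$. Then $\ell^\delta\in C^\gamma([0,1];E^\kappa)$ almost surely. Moreover, $\ell^\delta\in L^m(\Omega;C^\gamma([0,1];E^\kappa))$ for each $m\in[1,\infty)$ that satisfies
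\begin{align}\label{eq:mom}
 \theta<\frac{p\lambda}m,\qquad\gamma+H\theta+\frac1m<1,\qquad\theta D<\delta+\frac\mu m,
\end{align}
where the last inequality may be dropped if $\rho\equiv1$.
\end{Theorem}

\begin{proof}
The hypotheses survive a small decrease of $\nu$, so we let $\nu$ be slightly smaller than $\min\{\zeta-H,\chi\}$ and redefine $\lambda$, $D$ and $\kappa_0$ accordingly.

\textit{Step 1. Euler approximation.} Let $\e$ be an integer power of $2$. For $r\ge\e$ put $r_\e=\e\lfloor r/\e\rfloor-\e$, so that $\e\le r-r_\e<2\e$. Let $Y_r^\e$ be the right-hand side of \eqref{eq:X} at time $r$, with $b_u$ and $\sigma_u$ replaced by $\E[b_u|\F_{r_\e}]$ and $\sigma_{r_\e}$ for $u\in[r_\e,r]$. For $r<\e$ put $r_\e=r$ and $Y_r^\e=X_r$. If $r\geq\e$, then $Y_r^\e$ is Gaussian conditionally on $\F_{r_\e}$, and (A3) gives
\begin{align}\label{eq:char}
 \big|\E[\mathrm e^{\ii\langle\xi,Y_r^\e\rangle}|\F_{r_\e}]\big|\le\exp\big(-\tfrac c2\rho_{r_\e}^2\e^{2H}|\xi|^2\big).
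\end{align}
By the Burkholder-Davis-Gundy and Minkowski inequalities, (A1) and (A2) imply $\|X_r-Y_r^\e\|_{L^p(\Omega)}\lesssim\e^\zeta$. Using (A4) and bounding the supremum by a sum, we find that
\begin{align}\label{eq:Xi}
 \Xi:=1+\int_0^1\rho_r^{-\mu}\dd r+\sup_\e\,\e^{-p\nu}\int_0^1\big(\e^{-H}|X_r-Y_r^\e|+|\rho_r-\rho_{r_\e}|\big)^p\dd r\ \in L^1(\Omega).
\end{align}

\textit{Step 2. Decomposition.} Let $\Lambda$ be the continuous function that vanishes outside $(1/2,2)$, is affine on $[1/2,1]$ and on $[1,2]$, and has $\Lambda(1)=1$. Then $\sum_{k\ge0}\Lambda(2^kx)=1$ for $x\in(0,1]$. Put $w(x)=x^\delta\Lambda(x)$ and $\varrho_k=2^{-k}$. For a dyadic interval $I=[s,t]\subset[0,1]$ we write
\[
 \ell_I^\delta:=\ell^\delta_t-\ell^\delta_s=\sum_{k\ge0}\varrho_k^\delta\,\ell^{(k)},\qquad\ell^{(k)}(\cdot)=\int_Iw(2^k\rho_r)\1_{(\cdot)}(X_r)\dd r .
\]
This also holds for $\delta=0$, since the hypotheses then force $\rho\equiv1$ or $\mu>0$, and thus $\rho_r>0$ for a.e.\ $r$. Define
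\begin{align}\label{eq:Nk}
 a_k=\min\{|I|,\varrho_k^\mu\Xi\},\qquad N_k=\max\big\{\varrho_k^{-1}a_k^{-H},\ \varrho_k^{-1-1/\lambda}(\Xi/a_k)^{1/(p\lambda)}\big\}\ge2^k .
\end{align}
The mass of $\ell^{(k)}$ is $\lesssim a_k$. With $N=2^j$ we therefore have, for $u\in[1,\infty]$,
\begin{align}\label{eq:trivial}
 \|\Delta_j\ell^{(k)}\|_u+\|\psi_N*\ell^{(k)}\|_u\lesssim a_kN^{d/u'},\qquad\|\widehat{\Delta_j\ell^{(k)}}\|_u\lesssim a_kN^{d/u}.
\end{align}
These bounds will suffice for $N\le N_k$.

Fix $\iota\in(0,1)$. We write $U\preceq V$ if $U\le\mathcal RN^{C\iota}V$. Here $\mathcal R\geq1$ is a random variable with finite moments of all orders that does not depend on $j,k,I$ or the space variable, and the constant $C$ does not depend on $\iota$.

For $0\le k<j$ let $\e$ be the power of $2$ with $1\le\e N^{-\iota}(\varrho_kN)^{1/H}<2$. It is deterministic, and $\e\ge N^{-1/H}$. Put $Y=Y^\e$, $A=\e N^d$, and
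\begin{align*}
 Z_r&=1\wedge\big(N|X_r-Y_r|+2^{k+2}|\rho_r-\rho_{r_\e}|\big),&
 f&=\sum_{l\ge0,\ |l-k|\le2}\psi_N*\ell^{(l)},\\
 \M(x)&=\int_Iw(2^k\rho_{r_\e})\phi_N(x-Y_r)\dd r,&
 \widetilde f(x)&=\int_Iw(2^k\rho_{r_\e})\psi_N(x-Y_r)\dd r,\\
 v(x)&=\int_IZ_r^p\big(\psi_N(x-X_r)+\psi_N(x-Y_r)\big)\dd r .
\end{align*}
Suppose that $Z_r<1$ and that $w(2^k\rho_r)$ or $w(2^k\rho_{r_\e})$ is non-zero. Then $2^k\rho_r\in[1/4,4]$, and hence $\sum_{|l-k|\le2}w(2^l\rho_r)\gtrsim1$. Moreover $\psi_N(x-Y_r)\asymp\psi_N(x-X_r)$, and since $w$ is Lipschitz continuous,
\[
 \big|w(2^k\rho_r)\phi_N(x-X_r)-w(2^k\rho_{r_\e})\phi_N(x-Y_r)\big|\lesssim Z_r\,\psi_N(x-X_r).
\]
The times with $Z_r=1$ contribute at most a multiple of $v$. H\"older's inequality in $r$ now gives, pointwise on $\R^d$,
\begin{align}\label{eq:error}
 |\Delta_j\ell^{(k)}-\M|\lesssim v^{1/p}f^{1/p'}+v,\qquad\widetilde f\lesssim f+v .
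\end{align}
Since $N\e^H\preceq\varrho_k^{-1}$, the definition \eqref{eq:Xi} yields $\int_0^1Z_r^p\dd r\preceq\Xi\varrho_k^{-p}(\varrho_kN)^{-p\lambda}$. If $N>N_k$ and $n:=N/N_k$, it follows from \eqref{eq:Nk} that
\begin{align}\label{eq:sizes}
 \e\preceq a_kn^{-1/H},\qquad\|v\|_u\preceq a_kN_k^{d/u'}n^{d/u'-p\lambda},\qquad\|f\|_1\lesssim a_k .
\end{align}

\textit{Step 3. The martingale term.} We claim that
\begin{align}\label{eq:mart}
 |\M|\preceq\min\{\widetilde f,(A\widetilde f)^{1/2}\}\ \text{ on }\R^d,\qquad\|\widehat\M\|_q\preceq N^{d/q}\big(\e\|\widetilde f\|_1+\e^2\big)^{1/2}\ \text{ for }2<q<\infty .
\end{align}
As $|\M|\lesssim\widetilde f$, the first claim follows once we show that $S:=\sup_x|\M(x)|(A\widetilde f(x)+A^2)^{-1/2}\preceq1$.

Both claims are clear if $|I|\le\e$. Otherwise $I$ is a union of at most $1/\e\le N^{1/H}$ blocks $[i\e,(i+1)\e]$. Let $\M_i$ be the contribution of the $i$-th block to $\M$. Then $|\M_i|\lesssim A$, $\sum_i|\M_i|\lesssim\widetilde f$ and $\|\M_i\|_2^2\lesssim\e^2N^d$. For $i\ge1$ we have $r_\e=(i-1)\e$ on this block. Also $\rho_{r_\e}\ge\varrho_k/2$ whenever $w(2^k\rho_{r_\e})\ne0$, and $|\xi|\ge N/2$ on the support of $\widehat{\phi_N}$. By Fourier inversion and \eqref{eq:char},
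\[
 \overline\M_i(x):=\E[\M_i(x)|\F_{(i-1)\e}]\quad\text{satisfies}\quad|\overline\M_i(x)|\lesssim A\exp(-c'N^{2H\iota}).
\]
Thus $\sum_{i\ge1}|\overline\M_i(x)|\lesssim A$. Up to an error of at most $C_1A$, which includes $\M_0(x)$, the quantity $\M(x)$ is therefore the sum of two martingales. They are obtained by summing $\M_i(x)-\overline\M_i(x)$ over even and over odd $i\ge1$. Their increments are $\lesssim A$, and their quadratic variations $V(x)$ satisfy
\[
 V(x)\lesssim A\widetilde f(x)+A^2,\qquad\int_{\R^d}\E[V(x)]\dd x\le\sum_i\E\big[\|\M_i\|_2^2\big]\lesssim A .
\]
By Lemma \ref{lem:self}, the function $Q=(|\M|-C_1A)_+(A\widetilde f+A^2)^{-1/2}$ satisfies $\E[\|Q\|_m^m]\lesssim A^{-1}\le N^{1/H}$ for every $m\ge2$.

We have $\M=\widetilde\phi_N*\M$ for a fixed Schwartz function $\widetilde\phi$, and $\widetilde f(y)\lesssim\langle N(x-y)\rangle^{d+1}\widetilde f(x)$. H\"older's inequality then gives $S\lesssim1+N^{d/m}\|Q\|_m$, so that $\E[S^m]\lesssim N^{d+1/H}$. For each $j$ there are $\lesssim jN^{1/H}$ pairs $(k,I)$ with $k<j$ and $|I|>\e$. Taking $m$ large and summing over $j,k,I$, we see that $\sup_{j,k,I}N^{-\iota}S$ has finite moments of all orders. This proves the first claim.

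For the second claim, apply the same decomposition to $\widehat\M(\xi)$, which vanishes for $|\xi|>2N$. The error and the increments are now $\lesssim\e$, while $V\lesssim\e\|\widetilde f\|_1+\e^2$ and $\E[V]\lesssim\e$. Hence $Q'=(|\widehat\M|-C_1\e)_+(\e\|\widetilde f\|_1+\e^2)^{-1/2}$ satisfies $\E[\|Q'\|_m^m]\lesssim N^{d+1/H}$. Since $\|Q'\|_q\lesssim N^{d/q}\|Q'\|_m$ for $m\ge q$, the same summation completes the proof of \eqref{eq:mart}.

Combining \eqref{eq:error} and \eqref{eq:mart}, and distinguishing the cases $v\le f$ and $v>f$, we arrive at
\begin{align}\label{eq:pointwise}
 |\Delta_j\ell^{(k)}|\preceq\min\{f,(Af)^{1/2}\}+v^{1/p}f^{1/p'}+v .
\end{align}

\textit{Step 4. Solving for $f$.} Fix $u\in[1,\infty]$ and put
\[
 \omega(u)=\max\Big\{0,\ \frac d{u'}-p\lambda,\ \frac{d-1/H}{u'}\Big\},\qquad F_k(N)=a_kN_k^{d/u'}(1\vee N/N_k)^{\omega(u)}.
\]
The function $F_k$ is non-decreasing, and $F_l\asymp F_k$ for $|l-k|\le2$. We show that
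\begin{align}\label{eq:f}
 \|f\|_u\preceq F_k(N).
\end{align}
Let
\[
 L_j=\sup_{i\le j,\ k\ge0}\frac{\|\psi_{2^i}*\ell^{(k)}\|_u}{F_k(2^i)},
\]
which is finite by \eqref{eq:trivial}. For every $\vartheta\in(0,1)$, the right-hand side of \eqref{eq:pointwise} is at most a constant times
\[
 \vartheta f+\vartheta^{-p-1}\big(v+\min\{A,f\}\big).
\]
Indeed, $(Af)^{1/2}\le\vartheta f$ unless $f\le\vartheta^{-2}A$, and $v^{1/p}f^{1/p'}\le\vartheta f$ unless $f\le\vartheta^{-p}v$. Since $\|\min\{A,f\}\|_u\le A^{1/u'}\|f\|_1^{1/u}$, the bounds \eqref{eq:sizes} give $\|v\|_u+\|\min\{A,f\}\|_u\preceq F_k(N)$ for $N>N_k$. We use this at each frequency $2^i\in(N_k,N]$, and we use \eqref{eq:trivial} for $2^i\le N_k$. For all $i\le j$ and $k\ge0$ we obtain
\[
 \|\Delta_i\ell^{(k)}\|_u\le\mathcal RN^{C\iota}(\vartheta L_j+\vartheta^{-p-1})F_k(2^i).
\]
By \eqref{eq:psi}, after enlarging $\mathcal R$,
\[
 L_j\le(j+1)\mathcal RN^{C\iota}(\vartheta L_j+\vartheta^{-p-1}).
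\]
This holds pathwise for all $\vartheta$, so we may choose $\vartheta^{-1}=2(j+1)\mathcal RN^{C\iota}$. Then $L_j\le\vartheta^{-p-2}\preceq1$, which proves \eqref{eq:f}.

\textit{Step 5. Bounds for the blocks.} Let $N>N_k$. We estimate the $L^q$-norm of each term in \eqref{eq:pointwise} by H\"older's inequality, \eqref{eq:sizes} and \eqref{eq:f}. Every resulting bound has the form $\preceq a_kN_k^{d/q'}n^e$, and we list the exponents $e$.
\begin{enumerate}
\item[(i)] For $v$ we have $e=d/q'-p\lambda$.
\item[(ii)] If $q\le2$, then $\min\{f,(Af)^{1/2}\}\le A^{1/q'}f^{1/q}$, so $e=(d-1/H)/q'$. If $q>2$, the bound $A^{1/2}\|f\|_{q/2}^{1/2}$ gives
\[
 e=\max\Big\{\frac{d-1/H}2,\ \frac d{q'}-\frac{1/H+p\lambda}2,\ \frac{d-1/H}{q'}\Big\}.
\]
\item[(iii)] If $q<p$, we bound $\|v^{1/p}f^{1/p'}\|_q$ by $\|v\|_1^{1/p}\|f\|_u^{1/p'}$ with $1/u'=p'/q'$. This gives
\[
 e=\max\Big\{-\lambda,\ \frac d{q'}-p\lambda,\ \frac{d-1/H}{q'}-\lambda\Big\}.
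\]
If $q\ge p$, the bound $\|v\|_{q/p}^{1/p}\|f\|_\infty^{1/p'}$ gives
\[
 e=\max\Big\{\frac dp-\frac dq-\lambda,\ \frac d{q'}-p\lambda,\ \frac d{q'}-\frac1p\,p\lambda-\frac1{p'}\frac1H\Big\}.
\]
\end{enumerate}
In the Besov case, (R1) and (R2) give $\kappa<\kappa_0$ and $\kappa<\min\{1/H,p\lambda\}-d/q'$. Thus all these exponents are at most $-\kappa$. Together with \eqref{eq:trivial} for $N\le N_k$, where we use $\theta>0$, this shows that
\begin{align}\label{eq:block}
 N^\kappa\|\Delta_j\ell^{(k)}\|_q\preceq a_kN_k^\theta\qquad\text{for all }j,k\ge0 .
\end{align}

In the Fourier-Lebesgue case the same bound holds for $N^\kappa\|\widehat{\Delta_j\ell^{(k)}}\|_q$. For $q\le2$ this follows from \eqref{eq:block} in $L^2$, since $\|\widehat{\Delta_j\ell^{(k)}}\|_q\lesssim N^{d(1/q-1/2)}\|\Delta_j\ell^{(k)}\|_2$. For $q>2$ and $N>N_k$, the estimates \eqref{eq:error}, \eqref{eq:sizes} and \eqref{eq:mart} give $\|\widehat\M\|_q\preceq a_kN_k^{d/q}n^{d/q-1/(2H)}$. By the Hausdorff-Young inequality, the remainder $\Delta_j\ell^{(k)}-\M$ only has to be estimated in $L^{q'}$, where $q'<2\le p$. By (i) and (iii), this produces the bound $a_kN_k^{d/q}n^e$ with $e=\max\{-\lambda,\ d/q-p\lambda,\ (d-1/H)/q-\lambda\}\le-\kappa$.

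\textit{Step 6. Summation.} Given $\kappa'<\kappa$, choose $\iota$ with $C\iota<\kappa-\kappa'$. By Step 5 and \eqref{eq:Nk},
\begin{align}\label{eq:sum}
 \|\ell_I^\delta\|_{E^{\kappa'}}\le\mathcal R\sum_{k:\ \ell^{(k)}\ne0}\Big(\varrho_k^{\delta-\theta}a_k^{1-H\theta}+\varrho_k^{\delta-\theta(1+1/\lambda)}\,\Xi^{\theta/(p\lambda)}a_k^{1-\theta/(p\lambda)}\Big).
\end{align}
We use that $a_k^x\le|I|^\gamma(\varrho_k^\mu\Xi)^y$ whenever $0\le y\le x-\gamma$. Take $y=x-\gamma$ in both terms, which is allowed by (R2). The resulting powers of $\varrho_k$ are
\[
 \delta+\mu(1-\gamma)-\theta(1+H\mu)\qquad\text{and}\qquad\delta+\mu(1-\gamma)-\theta D .
\]
If $\mu(\nu-1/p)\le1$, then $1+H\mu\le D$, so both powers are positive by (R3) and the series converges. If $\rho\equiv1$, only $k=0$ occurs. If $\mu(\nu-1/p)>1$, then by the Kolmogorov-Chentsov theorem $\rho$ a.s.\ agrees, for a.e.\ time, with a function that is H\"older continuous of some order larger than $1/\mu$. This function has no zero, because $\int_0^1\rho_r^{-\mu}\dd r<\infty$. Thus only finitely many $k$ occur.

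In all cases $\sup_I|I|^{-\gamma}\|\ell_I^\delta\|_{E^{\kappa'}}<\infty$ a.s., the supremum being over dyadic intervals. Up to a null set, any interval $[s,t]$ is a union of non-overlapping dyadic intervals, with at most two of each length. So this supremum controls the norm in $C^\gamma([0,1];E^{\kappa'})$. As the hypotheses are open in $\kappa$, the first assertion follows.

Finally, let \eqref{eq:mom} hold for $m$, and hence for some $\widetilde m>m$. Take $y=1/\widetilde m$ in the first term of \eqref{eq:sum} and $y=1/\widetilde m-\theta/(p\lambda)$ in the second. The powers of $\varrho_k$ become $\delta+\mu/\widetilde m-\theta$ and $\delta+\mu/\widetilde m-\theta D$. They are positive, unless $\rho\equiv1$ and only $k=0$ occurs. The supremum is thus bounded by a multiple of $\mathcal R\,\Xi^{1/\widetilde m}\in L^m(\Omega)$.
\end{proof}

\begin{Remark}\label{rem:path}
In the Besov case with $\rho\equiv1$, the proof of the almost sure assertion uses only \eqref{eq:char} and the finiteness of $\Xi$. Steps 2 -- 6 are then valid for every $p\in[1,\infty)$.
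\end{Remark}

\subsection{Local times}

We first check that Theorem \ref{thm:main} contains \eqref{eq:old}. We may assume $\chi>0$, since otherwise $\kappa_*(\eta)=0$ and \eqref{eq:old} is trivial.

\begin{Corollary}\label{cor:old}
Let $\eta\in(0,1/2)$, $y=\eta/H$ and $\delta\in[0,y]$. Suppose that (A1) -- (A4) hold with $\zeta>H$ and $\mu=p(y-\delta)$. Then
\[
 \kappa^\sharp:=\min\Big\{\lambda,\frac{\lambda y}{1+\lambda+y-\delta}\Big\}\ge\kappa_*(\eta),
\]
and $\ell^\delta\in L^p(\Omega;C^\gamma([0,1];\F L_q^\kappa))$ for all $q\in[1,\infty)$, $0<\gamma<1-\eta-1/p$ and $\kappa<\kappa^\sharp-d/q$.
\end{Corollary}
\begin{proof}
We may assume $0<\theta<\kappa^\sharp$. Since $\kappa^\sharp<y<1/(2H)$ and $D=(1+\lambda+y-\delta)/\lambda$, condition (R1) holds, and so does \eqref{eq:mom} with $m=p$. The latter implies (R2) and (R3).

To compare the indices, let $z=\zeta/H$ and $\delta'=1\wedge\delta$. Then
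\[
 (z+y)\kappa_*=\min\{\delta'(\chi/H)(1+y),\ y(z-1)\}.
\]
If $\lambda=z-1$, this gives $\kappa_*\le\lambda y/(1+\lambda+y)\le\kappa^\sharp$. If $\lambda=\chi/H$, we average the two entries of the minimum with weights proportional to $y$ and $\delta'\lambda$, and obtain $\kappa_*\le\delta'\lambda y/(y+\delta'\lambda)$. This is at most $\kappa^\sharp$, because $\delta'\le1$ and $\delta'(1+y-\delta)\le y$.
\end{proof}

Next we turn to densities. Let $G_t^\delta$ be the weighted self-intersection measure, that is, the image of $\ell_t^\delta\otimes\ell_t^\delta$ under $(x,y)\mapsto x-y$.

\begin{Corollary}\label{cor:lt}
Suppose that (A1) -- (A4) hold with $\zeta>H$ and $Hd<1$. Then almost surely:
\begin{enumerate}
\item[(a)] The measure $A\mapsto\int_0^1\1_{\{\rho_r>0\}}\1_A(X_r)\dd r$ is absolutely continuous.
\item[(b)] If $p\lambda>d$, and $\rho\equiv1$ or $\delta>d(1+1/\lambda)$, then $\ell^\delta$ has a jointly H\"older continuous density.
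\item[(c)] If $p\lambda>d/2$, and $\rho\equiv1$ or $\delta>\frac d2(1+1/\lambda)$, then $G^\delta$ has a jointly H\"older continuous density.
\end{enumerate}
\end{Corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\mu=0$ and small $\kappa,\gamma>0$. For (a), take $E^\kappa=B_q^\kappa\subset L^q$ with $q>1$ close to $1$, and $\delta$ large. For (b), take $E^\kappa=\mathcal C^\kappa$. For (c), take $E^\kappa=\F L_2^\kappa$. Since $\widehat{G_t^\delta}=|\widehat{\ell_t^\delta}|^2$, the Cauchy-Schwarz inequality gives $G^\delta\in C^\gamma([0,1];\F L_1^{2\kappa})$, and $\F L_1^{2\kappa}\subset\mathcal C^{2\kappa}$.
\end{proof}

The next example recovers, for $p=1$, the condition $H(d+1)<1$ of \cite[Theorem 2.16]{BLM}.

\begin{Example}
Let $X_t=\Psi_t+\int_0^tK_\sigma(t,s)\dd B_s$, where $K_\sigma$ satisfies (A3) with $\sigma=\mathrm{id}$ and $\rho\equiv1$. Let $\Psi$ be progressively measurable with a.s.\ finite $p$-variation, $p\geq1$. Then $X$ has a local time if $H\max\{d,p\}<1$, and a jointly H\"older continuous one if $H(d+p)<1$.
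\end{Example}
\begin{proof}
The process $Y_r^\e=X_r-\Psi_r+\Psi_{r_\e}$ satisfies \eqref{eq:char}. Separating even and odd blocks, we get $\int_0^1|\Psi_r-\Psi_{r_\e}|^p\dd r\le2\e\|\Psi\|_{p\text{-var}}^p$. So $\Xi<\infty$ with $\nu=1/p-H$, for which $p\lambda=1/H-p$. By Remark \ref{rem:path} we can argue as in Corollary \ref{cor:lt}.
\end{proof}

\subsection{Optimality}

Let $\overline\kappa_0=\min\{\kappa_G,\lambda\}$ if $E^\kappa=\F L_q^\kappa$ with $q>2$, and let $\overline\kappa_0=\kappa_0$ in all other cases. The two numbers differ only for $\F L_q^\kappa$ with $q>2$, $Hd>1$ and $\nu<\frac12-\frac1q$.

\begin{Theorem}\label{thm:sharp}
Let $H\in(0,1)$, $p\in[2,\infty)$, $\nu>0$, $\mu,\delta\ge0$, $\gamma\in(0,1)$, and let $E^\kappa$ be as in \eqref{eq:E} with $\theta>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa>\overline\kappa_0$;
\item[(b)] $\gamma+\theta\max\{H,1/(p\lambda)\}>1$;
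\item[(c)] $\theta D>\delta+\mu(1-\gamma)$, $\nu\le1$ and $\mu(\nu-1/p)<1$.
\end{enumerate}
Then there is a process \eqref{eq:X}, with $K_\sigma(t,s)=(t-s)^{H-1/2}$ and $K_b(t,s)=(t-s)^{\alpha-1}$ for some $\alpha>0$, that satisfies (A1) -- (A4) with $\zeta=H+\nu$ and $\chi\ge\nu$, such that $\ell^\delta\notin C^\gamma([0,1];E^\kappa)$ with positive probability. In cases (a) and (b) one can take $\rho\equiv1$.
\end{Theorem}

The restriction $\nu\le1$ in (c) is automatic in Theorem \ref{thm:main} unless $\rho\equiv1$. The following lemma lets us prescribe the drift term directly.

\begin{Lemma}\label{lem:drift}
Let $\Psi$ be adapted with $\Psi_0=0$. Suppose that for some $c\in(0,1)$, $\zeta'>\zeta>0$ and all $s\le t$
\[
 \|\Psi_t-\Psi_s\|_{L^p(\Omega)}\lesssim(t-s)^c,\qquad\|\Psi_t-\E[\Psi_t|\F_s]\|_{L^p(\Omega)}\lesssim(t-s)^{\zeta'}.
\]
If $\alpha>0$ is small enough, then $\Psi_t=\int_0^t(t-s)^{\alpha-1}b_s\dd s$ a.s.\ for each $t$, where the kernel and $b$ satisfy (A1) and (A2) with $\gamma_b=\alpha$ and $\alpha_b=\zeta-\alpha$.
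\end{Lemma}
\begin{proof}
Extend $\Psi$ by zero to negative times. For $\alpha<c$ consider the Marchaud derivative
\[
 b_t=c_\alpha\int_0^\infty(\Psi_t-\Psi_{t-u})u^{-1-\alpha}\dd u,
\]
as an integral in $L^p(\Omega)$. It is adapted and $L^p$-continuous, so it has a progressively measurable version. A scalar function that is H\"older continuous of order $c>\alpha$ and vanishes at $0$ is the fractional integral of its Marchaud derivative \cite[\S13]{SKM}. Applying this to $t\mapsto\E[\Psi_tW]$ for $W\in L^{p'}(\Omega)$ gives the representation, with a suitable constant $c_\alpha$. Finally,
\[
 \|b_t-\E[b_t|\F_s]\|_{L^p(\Omega)}\lesssim\int_0^\infty\min\{u^c,(t-s)^{\zeta'}\}u^{-1-\alpha}\dd u\lesssim(t-s)^{\zeta'(1-\alpha/c)},
\]
and the last exponent exceeds $\zeta$ for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $B$ be $d$-dimensional and $\Gamma_t=\int_0^t(t-s)^{H-1/2}\dd B_s$. This process is continuous and $H$-self-similar, and $\|\Gamma_t-\Gamma_s\|_{L^2(\Omega)}\lesssim|t-s|^H$. It satisfies (A1) -- (A4) with $\rho\equiv1$ for all $p,\nu,\mu$.

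\textit{Step 1. The case $\gamma+H\theta>1$.} Take $X=\Gamma$. We have $\E\int_0^h|\Gamma_t|\dd t\lesssim h^{1+H}$. By Fatou's lemma and Lemma \ref{lem:conc}, a.s.\ $\|\ell_h^\delta\|_{E^\kappa}\gtrsim h^{1-H\theta}$ along a sequence $h\to0$, with a random constant.

\textit{Step 2. The rest of (b), and (c).} Here we let the drift cancel the noise on short intervals. Let $\beta\ge0$ satisfy $\beta\mu<1$ and $\beta+1/p>\nu$, where $\nu\le1$. Let $U$ be $\F_0$-measurable and uniformly distributed on $[0,1/2]$. Put $\rho_t=|t-U|^\beta$ and $\sigma_t=\rho_t\,\mathrm{id}$. Then (A3) holds and $\sup_t\E[\rho_t^{-\mu}]<\infty$. With $u=t-s$, the increment $|\rho_t-\rho_s|$ is $\lesssim u^\beta$ if $|t-U|\le2u$, and $\lesssim u^\nu|t-U|^{\beta-\nu}$ otherwise. Hence $\|\rho_t-\rho_s\|_{L^p(\Omega)}\lesssim u^\nu$, and we can take $\alpha_\sigma=\chi=\nu$ and $\gamma_\sigma=H$.

Choose $\nu'\in(\nu,\beta+1/p)$. For $j\ge2$ let $h_j=2^{-j}$, $I_j=[U+h_j,U+2h_j)$ and $\e_j=h_j^{(\beta+1/p)/\nu'}\le h_j$. Define
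\[
 \Psi_t=-\sum_{j\ge2}\1_{I_j}(t)\int_0^{(t-\e_j)_+}(t-r)^{H-1/2}\rho_r\dd B_r,\qquad X_t=\Psi_t+\int_0^t(t-r)^{H-1/2}\rho_r\dd B_r .
\]
Conditionally on $U$, these integrals are Gaussian. In $L^p(\Omega)$, the $j$-th term of $\Psi$ is $\lesssim h_j^{1/p}$, and its increments are $\lesssim u^{1/p}+u^{H\wedge1/2}$. So $\Psi$ is H\"older continuous in $L^p(\Omega)$. The $j$-th term of $\Psi_t$ is $\F_s$-measurable unless $\e_j<u$, that is, unless $h_j<\overline h:=u^{\nu'/(\beta+1/p)}$. Since $u\le\overline h$,
\[
 \|\Psi_t-\E[\Psi_t|\F_s]\|_{L^p(\Omega)}\lesssim u^H\sum_{h_j<\overline h}h_j^{1/p}(h_j+u)^\beta\lesssim u^H\,\overline h^{\,\beta+1/p}=u^{H+\nu'}.
\]
By Lemma \ref{lem:drift}, $X$ is a process of the required form.

On $I_j$ we have $\rho_t\asymp h_j^\beta$ and $X_t=\int_{t-\e_j}^t(t-r)^{H-1/2}\rho_r\dd B_r$. Thus $\E\int_{I_j}|X_t|\dd t\lesssim h_j\cdot h_j^\beta\e_j^H$. By Fatou's lemma and Lemma \ref{lem:conc}, a.s.\ along a subsequence and with a random constant,
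\[
 h_j^{-\gamma}\|\ell^\delta_{I_j}\|_{E^\kappa}\gtrsim h_j^{1-\gamma+\beta\delta}(h_j^\beta\e_j^H)^{-\theta}=h_j^e,\qquad e=1-\gamma-\frac\theta{p\lambda'}+\beta\Big(\delta-\theta-\frac\theta{\lambda'}\Big),
\]
where $\lambda'=\nu'/H$. It remains to make $e$ negative, and for this we take $\nu'$ close to $\nu$. If (b) holds and Step 1 does not apply, then $\nu<1/p$ and $\gamma+\theta/(p\lambda)>1$, so $\beta=0$ works. In case (c) we take $\beta$ large if $\mu=0$. If $\mu>0$ we take $\beta$ slightly below $1/\mu$, which makes $\mu e$ close to $\delta+\mu(1-\gamma)-\theta D<0$.

\textit{Step 3. The case $\kappa>\kappa_G$.} First let $X=\Gamma$. We claim that
\begin{align}\label{eq:gauss}
 \|\widehat{\ell^\delta_1}(\xi)\|_{L^m(\Omega)}\asymp|\xi|^{-1/(2H)},\qquad|\xi|\ge1,\quad m\in[1,\infty).
\end{align}
Bounds of this kind are known from \cite{CG}, and we include the short proof. For $m=2$, the lower bound follows from $\E[\mathrm e^{\ii\langle\xi,\Gamma_t-\Gamma_s\rangle}]\ge\exp(-C|\xi|^2|t-s|^{2H})$. For the upper bound let $n=\lceil|\xi|^{1/H}\rceil$, $\E_i=\E[\,\cdot\,|\F_{i/n}]$ and $J_i=\int_{(i-1)/n}^{i/n}\mathrm e^{-\ii\langle\xi,\Gamma_t\rangle}\dd t$. Then $|\E_{i-1-l}J_i|\le n^{-1}\exp(-cl^{2H})$ for $0\le l<i$. Write $J_i=\E_0J_i+\sum_{l<i}(\E_{i-l}-\E_{i-l-1})J_i$. For fixed $l$, the sum over $i$ is a martingale. Burkholder's inequality and summation over $l$ give the upper bound $Cn^{-1/2}$ for every $m$. The lower bound for general $m$ follows by H\"older's inequality.

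By \eqref{eq:gauss} and the Paley-Zygmund inequality, $\int_{N\le|\xi|\le2N}|\widehat{\ell^\delta_1}|^q\dd\xi\ge cN^{d-q/(2H)}$ with probability at least $c$, for each $N=2^j$. With positive probability this happens for infinitely many $j$, and then $\ell^\delta_1\notin\F L_q^\kappa$ for $\kappa>\frac1{2H}-\frac dq$. For $q\ge2$, a compactly supported element of $B_q^\kappa$ lies in $B_2^\kappa$, and hence in $\F L_2^{\kappa'}$ for all $\kappa'<\kappa$. So we have also excluded $B_q^\kappa$ with $q\ge2$ and $\kappa>\frac{1-Hd}{2H}$.

It remains to treat $B_q^\kappa$ with $\kappa>\frac{1-Hd}{Hq'}$. Fix a large integer $M$ and $H'<H$. For $\tau=2^{-j}$, $j\geq1$, divide $W=[\tau,2\tau)$ into pieces of length $\e=\tau^M$, and let $g=ie_1$ on the $i$-th piece. Take $X=g+\Gamma$. Almost surely, for large $j$, we have $|\Gamma|\le1/4$ on $W$, and $\Gamma$ oscillates by at most $\e^{H'}$ on each piece. Let $N$ be a power of $2$ comparable to a small multiple of $\e^{-H'}$. Each piece produces a ball of radius $c/N$ on which $\phi_N*\ell^\delta_W\gtrsim\e N^d$, since all other pieces together contribute $O(\e N^{d-2})$ there. These $\tau/\e$ balls are disjoint, so
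\[
 \|\ell^\delta_W\|_{B_q^\kappa}\gtrsim N^\kappa\,\e N^{d/q'}(\tau/\e)^{1/q}\gtrsim\tau N^{\kappa-(1/H'-d)/q'}.
\]
This tends to infinity if $H'$ is close to $H$ and $M$ is large.

\textit{Step 4. The rest of (a).} We now have $\kappa>\lambda-\Delta$, where $\Delta=d(1/p-1/q)_+$ in the Besov case and $\Delta=d(1/q-1/2)_+$ in the Fourier-Lebesgue case. By Steps 1 -- 3, after decreasing $\kappa$ slightly, we may assume $\kappa<\kappa_G$ and (R2). Then Theorem \ref{thm:main} shows that the occupation measure $\ell^\Gamma$ of $\Gamma$ is a.s.\ in $C^\gamma([0,1];E^\kappa)$. We construct a drift that modulates this measure at high frequencies.

Let $N$ be large. Put $R=1/N$ in the Besov case with $q>p$, and $R=1$ otherwise. In the former case, $\lambda-\Delta<\kappa<p\lambda-d/q'$ implies $p\lambda>d$. Hence $0<\kappa<\kappa_G$, and so $Hd<1$. Fix $\lambda'>\lambda$ with $\kappa>\lambda'-\Delta$. Then $z=N^{-\lambda'}R^{-d/p}\to0$ in all cases. Define
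\[
 \Phi(x)=\Theta(x/R)\,\mathrm{Re}\big(\mathrm e^{\ii Nx_1}P(x)\big).
\]
We take $P\equiv1$, except for $\F L_q^\kappa$ with $q<2$. In that case $P(x)=\prod_{l=1}^dL^{-1/2}\sum_{n<L}s_n\mathrm e^{\ii nx_l}$, where $L=\lfloor N/(4d)\rfloor$ and $s_n=\pm1$ are the Rudin-Shapiro signs, so that $|P|\le5^d$ by \cite{Rud}. The Fourier transform of $\Phi$ is supported in $\{N/2\le|\xi|\le2N\}$. By Bernstein's inequality and Plancherel's theorem,
\begin{align}\label{eq:Phi}
 |\nabla^l\Phi(x)|\lesssim N^l\langle x/R\rangle^{-d-1}\quad(l\le2),\qquad\|\nabla\Phi\|_2^2\asymp N^2R^d .
\end{align}
Moreover $\|\Phi\|_{q'}\lesssim R^{d/q'}$, and in the Fourier-Lebesgue case $\|\widehat\Phi\|_{q'}\lesssim N^{-\Delta}$.

Let $\e=c_0N^{-1/H}$ with a small constant $c_0$. For $t\in[1,2]$ put
\[
 \widetilde\Psi_t=(t-1)(2-t)\,zN^{-2}\nabla\Phi(\Gamma_{t-\e}),\qquad
 \mathcal D=\int_1^2\big(\Phi(\Gamma_t+\widetilde\Psi_t)-\Phi(\Gamma_t)\big)\dd t .
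\]
Let $V=\int_1^2\langle\Gamma_t/R\rangle^{-d-1}\dd t$. Then $\E[V^2]\lesssim R^{2d}$. This is trivial for $R=1$, and for $R=1/N$ it follows from the bound $C|t-s|^{-Hd}$ on the density of $(\Gamma_s,\Gamma_t)$. Since $|\widetilde\Psi_t|\lesssim z/N\le R$, Taylor's formula gives $|\mathcal D|\lesssim zV$ and
\[
 \mathcal D=zN^{-2}\int_1^2(t-1)(2-t)\,\langle\nabla\Phi(\Gamma_t),\nabla\Phi(\Gamma_{t-\e})\rangle\dd t+O(z^2V).
\]
By \eqref{eq:Phi}, a ball of radius $CR$ carries half of $\|\nabla\Phi\|_2^2$, so $\E[|\nabla\Phi(\Gamma_t)|^2]\gtrsim N^2R^d$. Gaussian regression gives $\E[|\Gamma_t-\Gamma_{t-\e}|\mid\Gamma_t]\lesssim\e^H(1+|\Gamma_t|)$, and therefore
\[
 \E\big[|\nabla\Phi(\Gamma_t)|\,|\nabla\Phi(\Gamma_t)-\nabla\Phi(\Gamma_{t-\e})|\big]\lesssim N^3\e^HR^d=c_0^HN^2R^d .
\]
For small $c_0$ and large $N$ we obtain $\E[\mathcal D]\gtrsim zR^d$ and $\E[\mathcal D^2]\lesssim z^2R^{2d}$. By the Paley-Zygmund inequality, $\P[|\mathcal D|\ge czR^d]\ge c$ uniformly in $N$.

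We now place rescaled copies of $\widetilde\Psi$ on the intervals $W=[\tau,2\tau]$, where $\tau=2^{-j}$ and $j$ is large. Fix a large $M$ and let $N=\tau^{-M}$. For $t\in[1,2]$ set $\Psi_{\tau t}=\tau^H\widetilde\Psi_t$, where $\widetilde\Psi$ is built from $\tau^{-H}\Gamma_{\tau\cdot}$ in place of $\Gamma$. Set $\Psi=0$ elsewhere. The functions $zN^{-2}\nabla\Phi$ are uniformly bounded and uniformly Lipschitz, so $\Psi$ is $H$-H\"older continuous in $L^p(\Omega)$. For $t\in W$, the variable $\Psi_t$ is $\F_{t-\tau\e}$-measurable, and
\[
 \|\Psi_t\|_{L^p(\Omega)}\lesssim zN^{-1}R^{d/p}=N^{-1-\lambda'}\lesssim(\tau\e)^{\zeta'}
\]
for any fixed $\zeta'\in(\zeta,H(1+\lambda'))$, provided that $M$ is large. So Lemma \ref{lem:drift} applies, and $X=\Psi+\Gamma$ has the required form with $\rho\equiv1$.

By self-similarity, the integral of $\Phi(\tau^{-H}\cdot)$ against $\ell^\delta_W-\ell^\Gamma_W$ has the law of $\tau\mathcal D$. With positive probability it is therefore at least $c\tau zR^d$ in absolute value for infinitely many $j$. For these $j$, duality and the bounds on $\|\Phi\|_{q'}$ and $\|\widehat\Phi\|_{q'}$ give
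\[
 \|\ell^\delta_W-\ell^\Gamma_W\|_{E^\kappa}\gtrsim\tau^CN^{\kappa-\lambda'+\Delta},
\]
where $C$ does not depend on $M$. For large $M$ this is unbounded, whereas $\|\ell^\Gamma_W\|_{E^\kappa}$ stays bounded.
\end{proof}

\section{Stochastic Volterra equations}

For a given equation, Theorem \ref{thm:main} applies as soon as (A1) -- (A4) have been checked. We carry this out for
\begin{align}\label{eq:SVE}
 X_t=x_0+\int_0^t(t-s)^{H-1/2}b(X_s)\dd s+\int_0^t(t-s)^{H-1/2}\sigma(X_s)\dd B_s ,
\end{align}
where $b$ is measurable with linear growth and $|\sigma(x)-\sigma(y)|\lesssim|x-y|^\beta$ for some $\beta\in(0,1]$. Let $\sigma_*(x)=1\wedge\min_{|\xi|=1}|\sigma(x)^\top\xi|$, and define $\ell^\delta$ with $\rho_t=\sigma_*(X_t)$.

\begin{Theorem}\label{thm:SVE}
Let $Hd<1$, and let $X$ be a continuous weak solution of \eqref{eq:SVE}. Suppose that
\[
 0<\kappa<\min\Big\{\beta,\frac{1-Hd}{2H}\Big\},\qquad0<\gamma<1-H(d+\kappa),\qquad\delta>(d+\kappa)\Big(1+\max\Big\{\frac1\beta,2H\Big\}\Big).
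\]
Then $\ell^\delta\in L^m(\Omega;C^\gamma([0,1];\mathcal C^\kappa))$ for every $m<\infty$. In particular, $X$ has a jointly continuous local time on $\{\sigma_*>0\}$. If $\inf_x\sigma_*(x)>0$, the assertion also holds for $\delta=0$.
\end{Theorem}
\begin{proof}
By \cite[Proposition 4.1]{F}, we have $\sup_t\|X_t\|_{L^p(\Omega)}<\infty$ and $\|X_t-X_s\|_{L^p(\Omega)}\lesssim|t-s|^H$ for every $p<\infty$. The function $\sigma_*$ is $\beta$-H\"older continuous. Thus (A1) -- (A4) hold for every $p\geq2$, with $\gamma_b=H+1/2$, $\gamma_\sigma=H$, $\alpha_b=0$, $\alpha_\sigma=\chi=\beta H$ and $\mu=0$. This gives $\lambda=\min\{\beta,1/(2H)\}$. Apply Theorem \ref{thm:main} with $E^\kappa=\mathcal C^\kappa$, choosing first $m$ and then $p$ large. If $\inf_x\sigma_*(x)>0$, then (A3) also holds with $\rho\equiv1$.
\end{proof}

The bound $\kappa<\beta$ is already visible for classical diffusions.

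\begin{Example}
Let $d=1$, $H=1/2$, $b=0$ and $\inf_x\sigma(x)>0$. The occupation density is $L_t^x/\sigma(x)^2$, where the semimartingale local time $L$ is H\"older continuous in $x$ of any order below $1/2$. If $\beta<1/2$ and there is no interval on which $\sigma$ is H\"older continuous of higher order, then the occupation density is not in $\mathcal C^\kappa$ for any $\kappa>\beta$.
\end{Example}

We close with the degenerate model mentioned in the introduction.

\begin{Example}
Let $X$ be the Volterra Cox-Ingersoll-Ross process \cite{ALP} with fractional kernel and $H\in(0,1/2]$. It is a nonnegative solution of \eqref{eq:SVE} with $d=1$, affine $b$, and $\sigma(x)=c\sqrt{x_+}$ for some $c>0$. Theorem \ref{thm:SVE} applies with $\beta=1/2$. Hence $X$ has a jointly continuous local time on $(0,\infty)$. Locally on this set, it is H\"older continuous of any order below $1/2$ in space and of any order below $1-H$ in time.
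\end{Example}

\end{document}
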